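\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{coroa}{Corollary A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\rrr{\mathbb{R}}
\def\eps{\varepsilon}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\gexp}{gexp}

\begin{document}

\title{Alexandrov Spaces of Cohomogeneity One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

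\begin{abstract}
We prove a structure theorem, together with its converse, for closed Alexandrov spaces of cohomogeneity two, in every dimension and for every compact Lie group. These spaces are assembled from cone bundles over positively curved spaces of cohomogeneity one, subject to one matching condition along each edge of the orbit space. The condition is void unless a Wallach or Aloff--Wallach space occurs. The proof rests on a description of closed cohomogeneity one Alexandrov spaces up to equivariant isometry, with the exact curvature bound.
\end{abstract}

\maketitle

\section*{Introduction}

A natural way to approach Alexandrov spaces is through those with a small orbit space. Galaz-Garc\'ia and Searle \cite[Theorem A]{GS} determined the closed Alexandrov $G$-spaces of cohomogeneity one up to equivariant homeomorphism. Such a space is either a $G/H$-bundle over a circle or a union
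\[
G\times_{K_-}C(K_-/H)\ \cup_{G/H}\ G\times_{K_+}C(K_+/H),
\]
where $C(\cdot)$ denotes the cone. Each \emph{link} $K_\pm/H$ is a pair of points, a circle or a positively curved homogeneous manifold, and every such diagram occurs. This led to classifications in low dimensions \cite{GZ} and to an extension to RCD spaces of cohomogeneity one \cite{CNS}.

In higher cohomogeneity the local topology is given by the Slice Theorem of Harvey and Searle \cite{HS}. In cohomogeneity two there are equivariant classifications for circle actions in dimension $3$ \cite{N} and torus actions in dimension $4$ \cite{CNZ}. In this article we treat all groups and all dimensions. The main difficulty is the converse: two singular metrics, about which only a curvature bound is known, have to be joined along a singular stratum.

Throughout, $G$ is a compact Lie group, not necessarily connected, and \emph{closed} means compact, connected and without boundary. We write $\cP(K/H)$ for the space of $K$-invariant metrics of positive sectional curvature on $K/H$.

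\begin{definition}\label{d:block}
A \emph{block decomposition} of a $G$-space consists of the following pieces.
\begin{itemize}
\item[(V)] Finitely many \emph{vertex blocks} $G\times_{L_v}C(\Sigma_v)$. Here $\Sigma_v$ is a closed Alexandrov space of curvature $\geq1$ with an isometric cohomogeneity one action of a closed subgroup $L_v\subset G$. If $\Sigma_v/L_v$ is an interval, the boundary of the block contains two disjoint tubes of the form $G\times_KC(K/H)$.
\item[(E)] \emph{Edge blocks} $[0,1]\times(G\times_{K_e}C(K_e/H))$, which join all these tubes in pairs. The attaching maps are induced by equivariant isomorphisms of the bundles $G/H\to G/K$.
\item[(P)] A $G/H$-bundle with structure group $N(H)/H$ over a compact surface, attached equivariantly along the remaining boundary.
\end{itemize}
The attaching maps identify $K_e/H$ with two spaces of normal directions in the $\Sigma_v$, and so give it two invariant metrics $h_{e,0}$ and $h_{e,1}$. The decomposition is \emph{matched} if these lie in the same component of $\cP(K_e/H)$ whenever $\dim K_e/H\geq2$.
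\end{definition}

Our main result is the following.

\begin{thma}
A compact connected $G$-space is equivariantly homeomorphic to a closed Alexandrov space with an isometric action of cohomogeneity two if and only if it has a matched block decomposition.
\end{thma}

For most links there is nothing to match, and the existence of an Alexandrov metric becomes a local question.

\begin{coroa}
Let $X$ be a compact, connected, metrizable $G$-space in which every orbit is the core of a neighborhood $G\times_LC(\Sigma)$ as in \textup{(V)}. Suppose that no link of any $\Sigma$ is covered by a Wallach flag manifold or an Aloff--Wallach space. Then $X$ carries an invariant Alexandrov metric. The hypothesis on the links always holds if $\dim X\leq7$ or if $G$ has no subgroup locally isomorphic to $SU(3)$.
\end{coroa}

\begin{remark}
The space $\cP(K/H)$ can be disconnected. On $SU(3)/(T^2\cdot\mathbb Z_2)$ the invariant metrics are, up to scale, a one-parameter family, and there is positive curvature on both sides of the normal metric, which has flat planes \cite{W}. We do not know whether, for the links excluded in Corollary~A, an unmatched decomposition can always be made matched by changing the metrics on the $\Sigma_v$.
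\end{remark}

To prove Theorem~A we sharpen the theorem of Galaz-Garc\'ia and Searle from equivariant homeomorphism to equivariant isometry. Fix a bi-invariant metric $Q$ on $G$. For a family $g_t$ of invariant metrics on $G/H$, let $P_t=g_t^{-1}$ be the dual quadratic forms on $(\fg/\fh)^*$. For $H\subset K$, let $\fg=\fh\oplus\fp\oplus\fm$ be the $Q$-orthogonal splitting with $\fk=\fh\oplus\fp$.

\begin{thmb}
Up to equivariant isometry, the closed cohomogeneity one Alexandrov spaces of dimension $\geq2$ and curvature $\geq\kappa$ with orbit space $[0,\ell]$ are exactly the following. Take the connected double cone bundle of a diagram $H\subsetneq K_\pm\subset G$, with the length metric given by $dt^2+g_t$ on $(0,\ell)\times G/H$, subject to two conditions.
\begin{itemize}
\item[(1)] The function $t\mapsto P_t(\xi,\xi)$ is locally semiconvex for every $\xi$. The sectional curvature, which is then defined for almost every $t$, is at least $\kappa$.
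\item[(2)] At each end, with group $K$ and with $t$ measured from that end, one of the following holds.
\begin{itemize}
\item[(a)] $K/H$ has two points, and the extension $g_{-t}=w^*g_t$, $w\in K\setminus H$, is a family of metrics satisfying \textup{(1)} across $t=0$.
\item[(b)] $K/H$ is connected, and as $t\to0$
\[
t^2P_t\to h^{-1}\ \text{ on }\fp^*,\qquad P_t=\gamma^{-1}+O(t)\ \text{ on }\fm^*,
\]
where $h$ and $\gamma$ are invariant metrics on $K/H$ and $G/K$. If $K/H$ is a circle, its length is at most $2\pi$.
\end{itemize}
\end{itemize}
If the orbit space is a circle, the metrics are given by the families $g_t$, $t\in\rrr$, that satisfy \textup{(1)} and are periodic up to an element of $N(H)/H$.
\end{thmb}

For smooth metrics, the concavity properties of $P_t$ were exploited by Verdiani and Ziller \cite{VZ}. Weak curvature bounds are compared with Alexandrov bounds in \cite{EKOV} for $C^1$ metrics and in \cite{O} for RCD spaces; we do not use these results. Smoothing across a concave corner goes back to Kosovskii \cite{Ko}. We rely on a theorem of Bertrand, Ketterer, Mondello and Richard \cite{BKMR}, recalled below.

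The article is organized as follows. Section~\ref{S:1} contains background and a curvature estimate near a singular stratum. Theorem~B is proved in Section~\ref{S:2}, Theorem~A in Section~\ref{S:3}, and Corollary~A in Section~\ref{S:4}.

\section{Preliminaries}\label{S:1}

We write $X^*=X/G$ and $x^*$ for the image of $x$. The letters $C$ and $c_0$ denote large and small positive constants.

\subsection{Alexandrov geometry}
We use Toponogov comparison, volume comparison, gradient flows and the following facts.
\begin{itemize}
\item[(F1)] The space of directions at $x$ is the join of the unit tangent sphere of $G(x)$ with the space $\nu_x$ of normal directions \cite{GS}. A neighborhood of $G(x)$ is equivariantly homeomorphic to $G\times_{G_x}C(\nu_x)$ \cite[Theorem B]{HS}.
\item[(F2)] Regular points are dense. Near such a point there are $(1+\eps)$-bi-Lipschitz distance coordinates, which change by $\eps$-Lipschitz functions when their base points move slightly \cite{BGP}. Tangent cones at interior points of a shortest path are isometric \cite{P1}.
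\item[(F3)] The gradient exponential $\gexp_x\colon T_xX\to X$ is $G_x$-equivariant and extends the exponential map. Its Lipschitz constant on small balls is close to $1$, and it realizes the convergence of blow-ups to $T_xX$ \cite{P2}.
\item[(F4)] Let $X_i\to X$ without collapse. Perelman's Stability Theorem \cite{K2} shows that non-manifold points of $X$ are limits of non-manifold points. Near any $z\in X$ there is a strictly concave function with maximum at $z$, and it lifts to the $X_i$ \cite{K1,P2}.
\item[(F5)] A compact stratified space without boundary, with an iterated edge metric, has curvature $\geq\kappa$ if $\sec\geq\kappa$ on its regular set and the cone angles in codimension two are at most $2\pi$ \cite[Corollary B]{BKMR}. Here \emph{iterated edge metric} means that, near each stratum, the metric differs by $O(r^\alpha)$, $\alpha>0$, from a model bundle of metric cones, whose links are again of this type.
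\end{itemize}
We need one consequence of (F4). Suppose that the convergence is equivariant for a compact group $H$, and that $z_i,z_i'\to z$ are fixed by $H$. Then, for large $i$, these points are joined by $H$-fixed paths in any prescribed neighborhood of $z$. Indeed, the minimum of the $H$-translates of the lifted function is invariant and strictly concave, and its gradient flow carries both points to its unique maximum.

We also use the Montgomery--Zippin theorem: a closed subgroup lying close to a compact group $H$ is conjugate into $H$ by an element close to the identity.

\subsection{Edge metrics}
Consider a metric $g=dt^2+g_t$ on an interval times a manifold $M$, and put $S=\frac12g_t'$. A $2$-plane is represented by a bivector $\omega=\sigma+\partial_t\wedge v$, with $\sigma$ and $v$ tangent to $M$ and $\sigma$ decomposable. Its unnormalized curvature is
\[
R(\omega)=R_T(\sigma)+2R_C(\sigma,v)+R_N(v),
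\]
where
\[
R_T=R^{g_t}-\det S,\qquad R_C=\pm d^\nabla S,\qquad R_N=-\tfrac12g_t''+Sg_t^{-1}S,
\]
and $\det S(u\wedge u')=S(u,u)S(u',u')-S(u,u')^2$. Under a conformal change $\tilde g=e^{2u}g$,
\begin{equation}\label{e:conf}
e^{-2u}\tilde R(\omega)=R(\omega)-\bigl(\tr_\omega\Hess u+O(|du|^2)\bigr)|\omega|_g^2 .
\end{equation}

Now let $M\to Y$ be a bundle with closed fibers of positive dimension, and fix a splitting $TM=\cH\oplus\cV$ with $\cV$ vertical. All estimates are over a compact subset of $Y$. Let $\gamma$ be a metric on $Y$, pulled back to $M$. Let $h$ be a metric on $\cV$, extended by zero, and let $b$ be a symmetric $2$-tensor with $b(\cV,\cdot)=0$. Write $|\cdot|$ for the norms defined by $\gamma+h$. Decompose $v=v_0+v_1$ and $\sigma=\sigma_0+\sigma_1+\sigma_2$ by the number of vertical factors, and put
\begin{gather*}
\|v\|^2=|v_0|^2+t|v_1|^2,\qquad \|\sigma\|^2=|\sigma_0|^2+t|\sigma_1|^2+t^2|\sigma_2|^2,\\
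\Theta=|\sigma_0|^2+t|\sigma_1|^2+\|v\|^2 .
\end{gather*}
The \emph{size} of a symmetric $2$-tensor $E$ at time $t$ is
\[
|E_{\cH\cH}|_{C^2}+t^{-1/2}|E_{\cH\cV}|_{C^2}+t^{-1}|E_{\cV\cV}|_{C^2}.
\]

\begin{lemma}\label{l:scale}
Suppose that at time $t$
\begin{equation}\label{e:exp}
g_t=\gamma+2tb+t^2h+tE_1,\qquad S=b+th+E_2,
\end{equation}
where $E_1$ and $E_2$ have size at most $\eta$. If $t$ and $\eta$ are small, then
\begin{gather}
|R_T(\sigma)-T(\sigma)|\leq C(\eta+\sqrt t)\|\sigma\|^2,\quad
|R_C(\sigma,v)|\leq C(\eta+\sqrt t)\,t^{-1/2}\|\sigma\|\,\|v\|,\label{e:TC}\\
(\tr_\omega S)|\omega|_g^2\geq c_0\Theta-C|\omega|_g^2,\qquad
\det S(\sigma)\geq\tfrac12t^2|\sigma_2|^2-C\Theta .\label{e:S}
\end{gather}
Here
\[
T(\sigma)=q_0(\sigma_0)+t\,q_1(\sigma_1)+t^2\bigl(R^h(\sigma_2)-|\sigma_2|^2\bigr),
\]
and $q_0,q_1$ are quadratic forms independent of $t$. These forms depend continuously on $(\gamma,b,h)$, and the constants are locally uniform in $(\gamma,b,h)$.
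\end{lemma}

\begin{proof}
The form $g_t$ is comparable to $\gamma+t^2h$, and $S+C\gamma$ is comparable to $\gamma+th$. This gives the first inequality in \eqref{e:S}. The second follows by expanding $\det(b+th+E_2)$.

Take normal coordinates $x$ for $\gamma$ and coordinates $y$ on the fiber, and put $x=\sqrt t\,\hat x$. In the coordinates $(\hat x,y)$, the norms $\|v\|$ and $\|\sigma\|$ are comparable to $\sqrt t$ and $t$ times the Euclidean norms. Moreover $g_t=t(d\hat x^2+t\beta)$ and $S=t\hat S$, where, up to errors $O(\eta+\sqrt t)$ in $C^2$,
\[
\beta=\bigl(q_{ij}(\hat x)+2b_{ij}(0,y)\bigr)d\hat x^id\hat x^j+h(0,y),\qquad
\hat S=b_{ij}(0,y)\,d\hat x^id\hat x^j+h(0,y).
\]
The $q_{ij}$ are the quadratic terms of $\gamma$.

By block inversion, $A=t(d\hat x^2+t\beta)^{-1}$ is a smooth function of $(t,\beta)$ up to $t=0$. There it is the inverse of the vertical block of $\beta$, extended by zero. If $\Gamma$ denotes the Christoffel symbols of the first kind of $\beta$, those of the second kind of $g_t$ are $A\Gamma$. Hence $t^{-2}R_T$ and $t^{-1}R_C$ have the forms
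\[
\partial^2\beta+A\Gamma\Gamma+\hat S\hat S\qquad\text{and}\qquad\partial\hat S+A\Gamma\hat S .
\]
So it suffices to evaluate them for $t=\eta=0$, at $\hat x=0$.

Let $i,j$ be horizontal indices and $a,c$ vertical ones. The only nonzero Christoffel symbols are those of $h$ and $\Gamma^c_{ij}=-h^{ca}\partial_ab_{ij}$. The only nonzero components of $\nabla\hat S$ are therefore
\[
\nabla_a\hat S_{ij}=\nabla_i\hat S_{aj}=\nabla_i\hat S_{ja}=\partial_ab_{ij}.
\]
This tensor is totally symmetric, so $R_C=0$. The components of $R_T$ with an odd number of horizontal indices vanish by the symmetry $\hat x\mapsto-\hat x$. Those of type $ijac$ vanish because $\beta$ and $\hat S$ are block diagonal and $\Gamma^c_{ia}=0$. The vertical part is $R^h-|\cdot|^2$.
\end{proof}

We call $g$ an \emph{edge metric} if $g_t=\gamma+2tb+t^2a_t$, where $a_t$ is smooth up to $t=0$ and the \emph{link metric} $h=a_0|_\cV$ is positive definite. It is \emph{strict} if $\sec h>1$, or if the fibers are circles of length less than $2\pi$.

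\begin{proposition}\label{p:edge}
Let $g$ be a strict edge metric and let $\chi\colon Y\to[0,1]$ be smooth with compact support. Suppose that, for small $t$, the sectional curvature of $g$ is bounded below over $\{\chi<1\}$. If $\Lambda$ is large, then the sectional curvature of $e^{-2\Lambda\chi t}g$ is bounded below for small $t$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:scale} applies with $\eta=O(\sqrt t)$. Since $\sigma_2$ is decomposable, strictness gives
\[
R_T\geq c_0\|\sigma\|^2-C\Theta,\qquad |R_C|\leq C\|\sigma\|\,\|v\| .
\]
Take $u=v_1/t$ in the inequality $(Sg_t^{-1}S)(v,v)\geq2S(v,u)-g_t(u,u)$. This yields
\[
R_N(v)\geq-a_0(v_0,v_0)-Ct|v|^2\geq-C\|v\|^2 .
\]
Thus $R(\omega)\geq-C\Theta$ over the support of $\chi$. Now $\Hess t=S$, and $d\chi$ and $t\Hess\chi$ are bounded. By \eqref{e:conf} and \eqref{e:S}, the conformal change adds at least $c_0\Lambda\chi\Theta-C(\Lambda)|\omega|^2_g$ to $R(\omega)$. The claim follows where $\chi=1$ if $\Lambda$ is large, and elsewhere by hypothesis.
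\end{proof}

\section{Proof of Theorem B}\label{S:2}

Let $X^n$ be a closed cohomogeneity one Alexandrov space with orbit space $[0,\ell]$, and let $c$ be a shortest path between the two end orbits. The map $(t,gH)\mapsto gc(t)$ identifies the principal part with $(0,\ell)\times G/H$.

\subsection{The principal part}
The next statement is local. It therefore also applies to the double cover of a neighborhood of an orbit with two-point link, and to the case of a circle. So it proves the necessity of (1) and (2a).

\begin{proposition}\label{p:int}
Let $I\times G/H$ carry an invariant length metric which locally has curvature $\geq\kappa$. Suppose that $t$ is $1$-Lipschitz and that the $t$-lines have unit speed. Then the metric is $dt^2+g_t$, where $g_t$ satisfies \textup{(1)}.
\end{proposition}

\begin{proof}
\emph{The metric is Riemannian.} By (F2) all points are regular. Fix $x=c(t_0)$ and $(1+\eps)$-bi-Lipschitz coordinates $(t,d_{p_2},\dots,d_{p_n})$ near $x$. Replace each $d_{p}$ by an average
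\begin{equation}\label{e:F}
F(y)=\int_G\phi(g)\,d(gp,y)\,dg,
\end{equation}
where $\phi$ is a smooth probability density concentrated near the identity. The function $a\mapsto F(ay)$ is smooth on $G$, and its derivatives are Lipschitz in $y$. The new coordinates are $(1+C\eps)$-bi-Lipschitz, and hence $|\partial_tF|\leq C\sqrt\eps$.

For $Z\in\fg$, put $|Z|=\lim_{s\to0^+}d(\exp(sZ)x,x)/s$. By subadditivity this limit is a supremum, so it is positive for $Z\notin\fh$. It agrees, up to a factor $1+C\eps$, with the length of the derivative of the coordinates along $Z$. Letting $\eps\to0$, we see that $|\cdot|$ comes from an inner product $g_{t_0}$. We also see that, on shrinking neighborhoods of $x$, the ratio of $d$ to the distance of $dt^2+g_{t_0}$ tends to $1$. Thus $g_t$ is continuous and the metric is $dt^2+g_t$.

\emph{Semiconvexity.} Rescale so that the curvature is at least $-1$. For $t$ near $u$, put $A_u(t)=\int_0^1P_{u+\theta(t-u)}\,d\theta$. Then
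\begin{equation}\label{e:dist}
d(\exp(sZ)c(u),c(t))^2=(t-u)^2+s^2A_u(t)^{-1}(Z,Z)+o(s^2).
\end{equation}
The upper bound is attained by the curve whose velocity along the orbits is $-sPA_u(t)^{-1}Z$. The lower bound is the Cauchy--Schwarz inequality for the energy.

The hyperbolic cosine of the distance in \eqref{e:dist} satisfies $\psi''\leq\psi$ as a function of $t$. Subtract $\cosh(t-u)$, divide by $s^2$ and let $s\to0$. It follows that
\[
\frac{\sinh(t-u)}{t-u}\,A_u(t)^{-1}(Z,Z)
\]
satisfies the same inequality. Hence $A_u(t)^{-1}(Z,Z)$ is semiconcave in $t$, locally uniformly in $u$ and $Z$. So
\[
A_u(t)(\xi,\xi)=\sup_Z\bigl(2\xi(Z)-A_u(t)^{-1}(Z,Z)\bigr)
\]
is locally uniformly semiconvex. This property passes to mollifications of $P$, and for smooth $P$ we have $A_u''(u)=\frac13P''_u$. Therefore $P$ is locally semiconvex.

\emph{The curvature bound.} At almost every $t_0$, the function $P$ has a second order Taylor expansion. Replacing $P$ by its Taylor polynomial changes distances in $B(c(t_0),r)$ by a factor $1+o(r^2)$. Apply the four-point comparison to $c(t_0)$ and three points at distance $r$ from it, in coplanar directions making angles $2\pi/3$. This gives $\sec\geq\kappa$ at $c(t_0)$.
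\end{proof}

In terms of $P$ we have
\begin{equation}\label{e:RN}
R_N(P\xi)=\bigl(\tfrac12P''-\tfrac34P'P^{-1}P'\bigr)(\xi,\xi).
\end{equation}
Put $\varphi_\xi=P(\xi,\xi)^{-1/2}$. Condition (1) and the Cauchy--Schwarz inequality then give, in the sense of measures,
\begin{equation}\label{e:conc}
P''\geq2\kappa P,\qquad\varphi_\xi''+\kappa\varphi_\xi\leq0 .
\end{equation}

\subsection{The singular orbits}
We use the notation of Section~\ref{S:1} for the bundle $G/H\to G/K$, with $\cV=\fp$ and $\cH=\fm$.

\begin{lemma}\label{l:asym}
Assume \textup{(1)}, and suppose that $t^2P_{\fp\fp}\to h^{-1}$ and $P_{\fm\fm}\to\gamma^{-1}$, where $h$ and $\gamma$ are inner products. Then $g_t=(1+o(1))(\gamma+t^2h)$. If \textup{(2b)} holds, then \eqref{e:exp} holds for almost every $t$, with an invariant $b$ and errors of size $o(1)$.
\end{lemma}

\begin{proof}
By \eqref{e:conc}, $\mu=P''-2\kappa P$ is a measure with values in positive semidefinite forms. Derivatives of convergent, uniformly semiconvex functions converge wherever the limit is smooth. Applying this to rescalings of $P$ gives $t^3P'_{\fp\fp}\to-2h^{-1}$ and $tP'_{\fm\fm}\to0$.

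On $[t,2t]$ the diagonal blocks of $\mu$ thus have masses $O(t^{-3})$ and $o(t^{-1})$. By positivity, the mixed block has total variation $o(t^{-2})$. Summing over dyadic intervals and integrating gives $P_{\fp\fm}=o(t^{-1})$, which is the first claim.

Under (2b), $P'_{\fm\fm}$ has a finite limit, which we write as $-2\gamma^{-1}b\gamma^{-1}$. The second mass is then $o(1)$. The same argument gives $P'_{\fp\fm}=o(t^{-3/2})$ and $P_{\fp\fm}=o(t^{-1/2})$. Block inversion yields
\[
(g_t)_{\fm\fm}=\gamma+2tb+o(t),\quad(g_t)_{\fp\fm}=o(t^{3/2}),\quad(g_t)_{\fp\fp}=t^2h+o(t^2),
\]
and these expansions may be differentiated once.
\end{proof}

\begin{proposition}\label{p:end}
If $m=\dim K/H>0$ at the end $x=c(0)$ of $X$, then \textup{(2b)} holds there. Moreover, distances in $X$ are approximated by lengths of curves that avoid $G(x)$.
\end{proposition}

\begin{proof}
The link $K/H=\nu_x$ is connected. By \eqref{e:conc}, $\varphi_\xi$ has a finite limit at $0$ and $\varphi_\xi/t$ has a limit in $(0,\infty]$. Hence $g_t\leq CQ$, and $t^2P_t$ converges.

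\emph{The limits are nondegenerate.} Take $F$ as in \eqref{e:F}, with $p=x$ and any smooth $\phi$. Let $\xi_t\in\fg^*$ be its differential along the orbit at $c(t)$. Then $P_t(\xi_t,\xi_t)\leq C$ and $|\xi_t-\xi_0|_Q\leq Ct$. Since $P_t=O(t^{-2})$, the function $P_t(\xi_0,\xi_0)$ is bounded.

If $Z$ is annihilated by all these $\xi_0$, then $g\mapsto d(gx,x)$ is constant along the flow of $Z$, so $Z\in\fk$. Thus the $\xi_0$ span $\fm^*$, and $P_{\fm\fm}$ converges to a positive definite form $\gamma^{-1}$.

Since $g_t\leq CQ$, the orbit $G(x)$ is a Lipschitz image of $G/K$. Its $r$-neighborhood is covered by $Cr^{-\dim G/K}$ balls of radius $2r$, so it has volume at most $Cr^{m+1}$. If $\lim t^2P_{\fp\fp}$ were degenerate, then
\[
\det P\leq\det P_{\fp\fp}\det P_{\fm\fm}=o(t^{-2m}),
\]
contradicting this bound. So the limit is $h^{-1}$ for a metric $h$, and the first part of Lemma~\ref{l:asym} applies.

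The orbit has Hausdorff codimension at least two. By Toponogov comparison, it is therefore missed by the shortest paths from a given point outside it to almost every point. This proves the last assertion.

\emph{Invariance of $\gamma$ and the rate.} Rescale so that the curvature is at least $-1$. For $Z\in\fm$ put $z_s=\exp(sZ)x$, and let $w_t=(\frac1t\int_0^tP_{\fm\fm})^{-1}$. We claim that, for every $k\in K$,
\begin{equation}\label{e:two}
\begin{split}
d(z_s,x)^2&\leq s^2\gamma(\Ad_kZ,\Ad_kZ),\\
d(z_s,c(t))^2&\geq t^2+s^2w_t(Z,Z)-o(s^2).
\end{split}
\end{equation}
The first inequality holds because $k$ fixes $x$ and $g_t\to\gamma$ on $\fm$.

For the second, join points tending to $z_s$ to $c(t)$ by almost minimizing curves in the principal part, with constant speed on $[0,1]$. As $s\to0$ these converge to $c|_{[0,t]}$. Pull back a smooth function on $G/K$ whose differential at the base point is $\xi$. Its gradient is bounded, and the integral of the square of the gradient along our curves tends to $w_t^{-1}(\xi,\xi)$. By Cauchy--Schwarz, the energy of the curves is at least $t^2+s^2\xi(Z)^2/w_t^{-1}(\xi,\xi)-o(s^2)$. Maximizing over $\xi$ proves \eqref{e:two}.

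The space $\nu_x$ is a homogeneous Riemannian manifold of curvature $\geq1$. Let $k_0c'(0)$, $k_0\in K$, be the endpoint of a geodesic of length $\pi$ in $\nu_x$ starting at $c'(0)$. By comparison and (F1),
\[
\cos\angle(u,c'(0))+\cos\angle(u,k_0c'(0))\geq0
\]
for every direction $u$ at $x$. Hence the function
\[
\psi(t)=\cosh d(z_s,c(t))+\cosh d(z_s,k_0c(t))
\]
satisfies $\psi'(0)\leq0$ and $\psi''\leq\psi$. So $\psi(t)\leq\psi(0)\cosh t$. With $Z'=\Ad_{k_0}^{-1}Z$, the inequalities \eqref{e:two} now give
\[
w_t(Z,Z)+w_t(Z',Z')\leq2(1+Ct^2)\min_{k\in K}\gamma(\Ad_kZ,\Ad_kZ).
\]
Letting $t\to0$ shows that $\gamma$ is $\Ad K$-invariant.

Semiconvexity gives $P_{\fm\fm}\leq(1+Ct)\gamma^{-1}$, so $w_t\geq(1-Ct)\gamma$. The last display then gives $w_t\leq(1+Ct)\gamma$. Hence the derivative of $P_{\fm\fm}$ at $0$, which exists by semiconvexity but might a priori be $-\infty$ on some covectors, is finite.

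Finally, $T_xX$ is the product of a Euclidean space and $C(K/H,h)$. So a circle link has length at most $2\pi$.
\end{proof}

\subsection{Approximation}
By (F5), the approximating metrics in the next proposition are Alexandrov metrics of curvature $\geq\kappa-\eps$. Letting $\eps\to0$ shows that the conditions in Theorem~B are sufficient, and completes its proof.

\begin{proposition}\label{p:approx}
Let $g$ satisfy the conditions of Theorem~B and let $\eps>0$. After a reparametrization of $t$, there is an invariant metric $(1+\eps)$-bi-Lipschitz to $g$ with the following properties. It is smooth, with $\sec\geq\kappa-\eps$, away from the ends of type \textup{(2b)}. Near each of these ends it is a strict edge metric whose link metric is $\eps$-close to $h$.
\end{proposition}

\begin{proof}
\emph{Step 1: strict inequalities.} Let $\phi(t)$ be smooth, equal to the distance to the end near each end of type (2b), and constant near the other ends. Multiply $g$ by $e^{-2\eps'\phi}$ and reparametrize by arc length. By Lemma~\ref{l:asym}, \eqref{e:conf} and \eqref{e:S}, we now have $\sec\geq\kappa-C\eps'$, with an additional term $c_0\eps'\Theta$ in the lower bound for $R(\omega)$ near the ends of type (2b).

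Next replace $g_t$ by $\lambda^2g_t$, where $0<1-\lambda\ll\eps'$. The new curvature is exactly
\[
\lambda^2\bigl(R(\omega)+(1-\lambda^2)\det S(\sigma)\bigr).
\]
Both changes preserve semiconvexity and condition (2), and circle links become shorter than $2\pi$. By \eqref{e:S}, we may thus assume that $\sec\geq\kappa'$, with $\kappa'$ as close to $\kappa$ as we like, and that
\[
R_T(\sigma)\geq\kappa'|\sigma|_g^2+c_0\|\sigma\|^2
\]
near each end of type (2b). Since $|\sigma|_g^2=|\sigma_0|^2+O(t)\|\sigma\|^2$, Lemma~\ref{l:scale} gives
\begin{equation}\label{e:strict}
T(\sigma)\geq\kappa'|\sigma_0|^2+\tfrac12c_0\|\sigma\|^2
\end{equation}
for all small $t$ and all decomposable $\sigma$. In particular $\sec h>1$. With a smaller $c_0$, inequality \eqref{e:strict} persists under small changes of $(\gamma,b,h)$.

\emph{Step 2: replacing the ends.} Fix $A\geq1$ such that $2b+A\gamma$ is positive definite on $\fm$. We choose $\delta$ small and then let $\tau\to0$ through points where $g_t$ is differentiable. Write
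\[
g_\tau=\gamma+2\tau b_\tau+\tau^2h_\tau,
\]
where $b_\tau$ annihilates $\fp$ and $h_\tau$ annihilates the $g_\tau$-orthogonal complement $\fm_\tau$ of $\fp$. By Lemma~\ref{l:asym}, $b_\tau\to b$ and $\tau(h_\tau-h)$ has size $o(1)$ at time $\tau$.

Put $\tau'=(1-\delta)\tau$ and $u=r/\tau'$. We replace the region $t\leq\tau$ by $dr^2+\tilde g_r$, $0<r\leq\tau'$, where
\[
\tilde g_r=\gamma+2\tau u\,b_\tau-A\delta\tau(1-u)(2-u)\gamma+\tau^2\bigl(u+\tfrac\delta2u(1-u)\bigr)^2h_\tau .
\]
This is an edge metric, it is bi-Lipschitz close to the old metric, and $\tilde g_{\tau'}=g_\tau$. At the junction, up to a tensor of size $o(1)$,
\[
\tilde S-S=\frac{\delta}{2(1-\delta)}\bigl(2b_\tau+A\gamma+\tau h_\tau\bigr).
\]
So $\tilde S-S$ is positive definite. Thus $P'$ jumps upwards, and semiconvexity is preserved.

At time $r$ the new metric satisfies \eqref{e:exp}, with data within $O(\delta)+o(1)$ of $(\gamma,b,h)$ and with $\eta\leq C\delta u+o(1)\sqrt u$. By \eqref{e:TC} and \eqref{e:strict},
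\[
\tilde R_T\geq\kappa'|\sigma|_{\tilde g}^2+c_0\|\sigma\|^2,\qquad
\tilde R_C^2\leq\frac{C\delta^2+o(1)}\tau\,\|\sigma\|^2\|v\|^2,
\]
where $c_0$ and $C$ do not depend on $\delta$ or $\tau$. The splitting $\fp\oplus\fm_\tau$ is orthogonal for every $\tilde g_r$. Differentiating twice on each summand gives
\[
\tilde R_N(v)\geq\frac\delta\tau\,(\gamma+rh_\tau)(v,v)\geq c_0\frac\delta\tau\|v\|^2 .
\]
For small $\delta$, and then small $\tau$, this term absorbs both $2\tilde R_C$ and $\kappa'|v|^2_{\tilde g}$. Hence $\sec\geq\kappa'$ on the new region.

\emph{Step 3: mollification.} Convolve $P$ with an even kernel of width $s$, using the extension across the ends of type (2a). Near the ends of type (2b), where $P$ is already smooth, interpolate back to $P$ with a fixed cutoff. This causes an error $o(1)$ in $C^2$.

Every plane is spanned by $a\partial_t+P\zeta$ and $P\xi$, for a number $a$ and covectors $\zeta,\xi$. By \eqref{e:RN}, for this plane
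\[
R(\omega)-\kappa'|\omega|^2=\tfrac12a^2P''(\xi,\xi)+L(P,P')+q(P'),
\]
where $L$ is smooth and affine in $P'$, and
\[
q(B)=-\tfrac34a^2P^{-1}(B\xi,B\xi)-\tfrac14\det B(\xi\wedge\zeta).
\]
The right-hand side of the first display is a nonnegative measure. We convolve it, freezing the undifferentiated $P$ at a cost $O(s)$.

By semiconvexity, differences of values of $P'$ within the support of the kernel are within $O(s)$ of being semidefinite. So $q\leq O(s)$ on these differences. Writing bars for averages, we get
\[
\overline{q(P')}-q(\overline{P'})=\tfrac12\,\overline{q(P'_{t_1}-P'_{t_2})}\leq O(s).
\]
The mollified metric therefore has $\sec\geq\kappa'-o(1)$.
\end{proof}

\section{Proof of Theorem A}\label{S:3}

\subsection{The decomposition}
By (F1), the following lemma applies to every closed Alexandrov space of cohomogeneity two.

\begin{lemma}\label{l:blocks}
Let $X$ be a compact, connected, metrizable $G$-space in which every orbit is the core of a chart $G\times_LC(\Sigma)$ as in \textup{(V)}. Then $X$ has a block decomposition. The vertices may be any sufficiently large finite set of orbits, with prescribed charts.
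\end{lemma}

\begin{proof}
The charts show that $X^*$ is a compact surface. They also show that, outside a finite set, interior orbits are principal and the orbit type is locally constant along $\partial X^*$. Enlarge this set so that it meets every boundary circle, and remove small cones around its points.

Choose disjoint collars of the remaining boundary arcs. By the Tube Theorem \cite[V.4.2]{Br2}, the preimage of each collar is $[0,1]\times(G\times_KC(K/H))$. At each end it is identified with a tube of a vertex block by an equivalence over the radial interval. Such an equivalence is isotopic to one induced by an isomorphism of the bundles $G/H\to G/K$ \cite[V.4.3]{Br2}. We absorb these isotopies into the edge block. What remains has a single orbit type.
\end{proof}

\subsection{Construction of the metric}

\begin{proposition}\label{p:constr}
A connected $G$-space with a matched block decomposition carries an invariant Alexandrov metric without boundary.
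\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:approx} to each $\Sigma_v$ of dimension at least two, and rescale. We may then assume that $\Sigma_v$ is smooth with $\sec\geq1$, except for strict edge singularities. The link metrics have moved only slightly, so the decomposition is still matched.

Give each vertex block the quotient metric of $(G,Q)\times C(\Sigma_v)$, using the Euclidean cone. By O'Neill's formula it has $\sec\geq0$ on its regular part.

The orbit space of the block is a flat sector. Use polar coordinates $(\rho,\theta)$ and Cartesian coordinates $(s,t)$ on it, with a boundary ray given by $t=\theta=0$. The metric is $ds^2+dt^2$ plus a metric on the orbits. The latter equals $Q$ on $\fl_v^\perp$ and $B(1+B)^{-1}$ on $\fl_v\ominus\fh$, where $B=\rho^2g_\theta$ is regarded as a $Q$-symmetric operator.

Suppose that the link at this ray has positive dimension. The terms of order $0$ and $1$ of $B$ in $t$ annihilate $\fp$, and the term of order $0$ is $K$-invariant. The same holds for $B(1+B)^{-1}$, and the $\fp\fp$-block of the second order term is unchanged. So for $s>0$ we have an edge metric over an interval times $G/K$, with the same link metric as $\Sigma_v$.

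Shrink the tubes, and use the coordinates $(s,t)$ to overlap the ends of the edge blocks with the vertex blocks. Let $\mathcal S$ be the union of the vertex orbits and of the edge strata with links of positive dimension. We obtain a smooth structure, away from $\mathcal S$, on a neighborhood of $\mathcal S$ and of the non-principal orbits. It extends to $X\setminus\mathcal S$, because the rest is a bundle over a surface with structure group $N(H)/H$.

Consider an edge with link of positive dimension. Since the decomposition is matched, there is a smooth path $h_s$ of invariant metrics with $\sec>1$ from $h_{e,0}$ to $h_{e,1}$. To obtain it, shrink $h_{e,0}$, follow a scaled path in $\cP(K_e/H)$, and expand again. For a circle, interpolate the lengths. Take $h_s$ constant on the overlaps.

Combine the two vertex metrics with
\[
dt^2+ds^2+Q|_\fm+t^2h_s
\]
by a partition of unity in $s$. The result is a strict edge metric, with link metrics $h_s$. Extend these metrics to a smooth invariant metric on $X\setminus\mathcal S$, without changing them near $\mathcal S$.

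On each such edge, choose a compactly supported function $\chi(s)$ equal to $1$ wherever the metric is not a vertex metric. Apply Proposition~\ref{p:edge}, cutting off the conformal factor away from $t=0$. The sectional curvature is now bounded below near $\mathcal S$, and hence on $X\setminus\mathcal S$.

Along the edges the metric differs from the conical model by $O(t)$. Near a vertex orbit it differs from the model by $O(\rho)$, since the action fields of $L_v$ on the cone have length $O(\rho)$. All cone angles in codimension two are at most $2\pi$. The proposition follows from (F5).
\end{proof}

\subsection{Necessity of the matching condition}
Let $X$ be a closed Alexandrov space of cohomogeneity two, and let $f$ be the distance to the preimage of $\partial X^*$. We must show that the component of the link metric does not change along an edge. Since we have no continuity statement for the link metrics, we read off the component at positive scales. Only links with disconnected $\cP(K/H)$ matter. By Lemma~\ref{l:conn} below and \cite{Br1}, such a link is not a homology sphere.

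Let $\mathcal W$ be the class of complete nonnegatively curved Alexandrov $K$-spaces $W$ with a fixed point $o$ such that
\[
W\setminus\{o\}=\bigl((0,\infty)\times K/H,\ dt^2+g_t\bigr),\qquad g_1\in\cP(K/H).
\]
Put $\delta_W(k)=d(kz,z)$ for $k\in K$, where $z=(1,H)$.

\begin{lemma}\label{l:class}
In the space of continuous functions on $K$ there is a neighborhood $\mathcal U$ of $\{\delta_W\}$ with a locally constant map $\mathcal U\to\pi_0\cP(K/H)$ that sends $\delta_W$ to the component of $g_1$.
\end{lemma}

\begin{proof}
We claim that $\delta_{W_i}\to\delta_W$ implies $g^i_1\to g_1$. The length of $U\in\fp$ for $g_1^i$ is $\sup_{s>0}\delta_{W_i}(\exp sU)/s$, so $g_1^i\geq g_1-o(1)$. By \eqref{e:conc},
\[
\min(1,t^2)\,g^i_1\leq g^i_t\leq\max(1,t^2)\,g^i_1 .
\]
Volume comparison bounds the volume of $g_1^i$, and hence $g_1^i$ itself. So a subsequence of the $g^i_t$ converges locally uniformly. The limit has the function $\delta_W$, and therefore the metric $g_1$. This proves the claim.

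Now assign a component to a function whenever it is strictly closer to the set of $\delta_W$ belonging to that component than to the set of all other $\delta_W$. Since $\cP(K/H)$ is open, the claim shows that the domain of this assignment contains every $\delta_W$.
\end{proof}

Fix $x$ over $\partial X^*$ and put $L=G_x$. Let $c\colon[0,\ell]\to\nu_x$ be a shortest path between the end orbits, with diagram $(L,H,K_-,K_+)$ and link metrics $h_\pm$. The points
\[
y_-(\rho)=\gexp_x(\rho c(0)),\qquad y_+(\rho)=\gexp_x(\rho c(\ell))
\]
are fixed by $K_-$ and $K_+$. For small $\rho$ they therefore lie over the two boundary arcs $I_\pm$ adjacent to $x^*$, and by (F1) their isotropy groups are exactly $K_\pm$.

We work on the side of $c(0)$, assume that $\cP(K_-/H)$ is disconnected, and drop the sign. Let $y$ lie over $I$ with $G_y=K$, and let $G_z=H$. Call the pair $(y,z)$ \emph{$\eps$-normal} if
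\[
d(y^*,x^*)<\eps,\qquad d(y,z)<\eps\,d(y^*,x^*),\qquad f(z)>(1-\eps)\,d(y,z).
\]
Put $\delta_{y,z}(k)=d(kz,z)/d(y,z)$.

\begin{lemma}\label{l:normal}
If $\eps$ is small, then $\delta_{y,z}\in\mathcal U$ for every $\eps$-normal pair.
\end{lemma}

\begin{proof}
Let $(y_i,z_i)$ be $\eps_i$-normal, with $\eps_i\to0$. We show that $\delta_{y_i,z_i}$ subconverges to some $\delta_W$. After translating by a convergent sequence in $G$, which only twists the action of $K$ by automorphisms, we may assume that $y_i=y(\rho_i)$. Put $r_i=d(y_i,z_i)$ and $j=\dim G/K$.

The tangent cone of $T_xX$ at $c(0)$ is $\rrr^{j+1}\times C(K/H,h)$. So there are $s_i$ with $r_i\ll s_i\ll\rho_i$ such that $(s_i^{-1}X,y_i)$ converges $K$-equivariantly to this cone, and $f/s_i$ converges to the distance from $\rrr^{j+1}\times\{o\}$.

Let $\alpha_i$ be a shortest path from $y_i$ to the orbit of a point converging to $(0,(1,H))$. Its endpoint subconverges to a point of $\{0\}\times C(K/H)$. After moving $\alpha_i$ by $K$, we may assume that this point is $(0,(1,H))$. By Toponogov comparison,
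\begin{equation}\label{e:angle}
\tilde\angle\bigl(\alpha_i(r)\,y_i\,k\alpha_i(r)\bigr)\geq d_h(H,kH)-o(1),
\end{equation}
uniformly in $r$ and $k$. By the Montgomery--Zippin theorem, we may also assume that the initial direction $v_i\in\nu_{y_i}$ has isotropy $H$.

The path $\alpha_i$ projects to a shortest path in $X^*$, along which $f$ is semiconcave. Hence $df(v_i)\to1$. So the length of the interval $\nu_{y_i}/K$ tends to $\pi$, and the position of $v_i$ in it tends to $\pi/2$.

Let $h_i$ be the metric of the orbit $K(v_i)\subset\nu_{y_i}$. By \eqref{e:conc} with $\kappa=1$, the orbit metrics of $\nu_{y_i}$ are $(1+o(1))\sin^2(t)\,h_i$, locally uniformly in $t\in(0,\pi)$. Volume comparison bounds the volume of $h_i$, and \eqref{e:angle} gives $h_i\geq h-o(1)$. So $h_i$ subconverges to a metric $h'$, and $T_{y_i}X$ subconverges equivariantly to $\rrr^{j+1}\times C(K/H,h')$.

A limit of $(r_i^{-1}X,y_i)$ is nonnegatively curved, and it splits as $\rrr^{j+1}\times W$ because of the strainers at scale $s_i$. By (F3), the gradient exponentials subconverge to an equivariant short map
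\[
\rrr^{j+1}\times C(K/H,h')\longrightarrow\rrr^{j+1}\times W,
\]
under which every point has a preimage at the same distance from the origin. Lines through the origin therefore lift to lines. The cone $C(K/H,h')$ contains no line, so the map is an isometry between the Euclidean factors, and $W$ contains no line. Comparing Busemann functions shows that it maps $\{0\}\times C(K/H,h')$ onto $\{0\}\times W$.

Thus $K$ fixes the base point $o\in W$ and is transitive on the spheres around it. The $\alpha_i$ converge to a ray in $W$. By \eqref{e:angle} and Proposition~\ref{p:int}, the isotropy along this ray is $H$, and the metric is $dt^2+g_t$ with $g_t\geq t^2h$. The concave functions $\varphi_\xi$ thus grow linearly, so $S$ is locally uniformly positive definite. The Gauss equation gives $\sec g_1>0$, and so $W\in\mathcal W$.

Since $K/H$ is not a homology sphere, no point of $\rrr^{j+1}\times\{o\}$ is a manifold point. By (F4), all these points are limits of points over $\partial X^*$. As $f(z_i)/r_i\to1$, the limit of $z_i$ lies in $\{0\}\times W$, at distance $1$ from $o$. Its isotropy group contains the limit of the groups $G_{z_i}$ and is isomorphic to it, so the two are equal. This proves the lemma.
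\end{proof}

An \emph{exit path} is a path $p$ such that $p(0)$ lies over $I$ and has isotropy $K$, while $p(t)$ has isotropy $H$ for $t>0$. Let $\Phi_r$ be the gradient flow of $f$ on $\{f>0\}$. It is continuous and equivariant. Near $I$ we have $|\nabla f|\to1$ as $d(\cdot^*,x^*)$ and $f/d(\cdot^*,x^*)$ tend to $0$, since at scale $f$ the orbit space then approaches a half-plane.

Consequently there is $\eps'>0$ such that $(p(0),\Phi_rp(t))$ is $\eps$-normal whenever
\[
d(p(0)^*,x^*)<\eps',\qquad r<\eps'd(p(0)^*,x^*),\qquad d(p(t),p(0))<\eps'r .
\]
For small $t$, Lemmas~\ref{l:class} and~\ref{l:normal} then assign to $p$ a component $[p]\in\pi_0\cP(K/H)$. By local constancy, $[p]$ does not depend on $r$ or $t$, and it is invariant under homotopies of exit paths over this part of $I$. The rule does not involve $x$. It extends equivariantly to conjugates of the pair $(K,H)$.

\begin{lemma}\label{l:chart}
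The chart $G\times_LC(\nu_x)$ at $x$ can be chosen so that the two ends of $c$ are exit paths whose components are those of $h_-$ and $h_+$, at each end where $\cP(K_\pm/H)$ is disconnected.
\end{lemma}

\begin{proof}
The cone over $c$ is a flat sector in $T_xX$. Let $z_-$ and $z_+$ be its points at a small distance $\theta$ from $c(0)$ and $c(\ell)$, on the perpendiculars to the boundary rays.

Start at $y_-(\rho)$, follow a very short initial piece of a path into the principal part with constant isotropy, and then follow $\Phi$ for time $\theta\rho$. In the blow-up $\rho^{-1}X\to T_xX$, the endpoint subconverges to a point at distance $\theta$ both from $c(0)$ and from the preimage of the boundary. Such a point lies in $K_-(z_-)$. After translating by $K_-$, we may assume that the limit is $z_-$ and that our path $p_-$ has isotropy $H$.

The function $\delta$ of the endpoints of $p_-$ converges to $\delta_{c(0),z_-}$. As $\theta\to0$, the latter converges to the function $\delta_W$ of the cone $W=C(K_-/H,h_-)$. So $[p_-]$ is the component of $h_-$ when $\theta$, and then $\rho$, is small. Define $p_+$ in the same way.

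Join $z_-$ to $z_+$ inside the open sector, and apply $\gexp_x(\rho\,\cdot)$. Connect the ends of the resulting path to those of $p_\pm$ by short $H$-fixed paths, using (F4). For small $\rho$ we obtain a path $q$ from $y_-(\rho)$ to $y_+(\rho)$, close to $x$, whose interior has isotropy $H$ and whose ends are $p_\pm$.

Take any chart at $x$. The projection of $q(t)$ to $G/L$ is $\exp(Z(t))L$, for a small $Z(t)\in\fl^\perp$ which is fixed by $G_{q(t)}$. The paths $\exp(-sZ(t))q(t)$, $0\leq s\leq1$, move $q$ into the slice without changing its isotropy groups. Next make the cone radius constant, and straighten the projection to the interval $\nu_x/L$. This gives a homotopic path $\bar q$ which is a section of $\nu_x\to\nu_x/L$.

The map $lc(t)\mapsto l\bar q(t)$ is an equivariant homeomorphism of $\nu_x$. Composing the chart with it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~A]
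Sufficiency is Proposition~\ref{p:constr}. For necessity, every point of $\partial X^*$ has two adjacent open arcs on which the components of exit paths are defined, wherever they are needed. By compactness, we can choose the vertices in Lemma~\ref{l:blocks} so that each edge is covered by the arcs of its two endpoints. At boundary vertices, use the charts of Lemma~\ref{l:chart}.

In an edge block, the cone lines through the base point of $K_e/H$ form a homotopy of exit paths from one end to the other. At the two ends their components are those of $h_{e,0}$ and $h_{e,1}$. So the decomposition is matched.
\end{proof}

\section{Proof of Corollary A}\label{S:4}

\begin{lemma}\label{l:conn}
If $K/H$ is connected, of dimension at least two, and not covered by a Wallach flag manifold or an Aloff--Wallach space, then $\cP(K/H)$ is connected or empty.
\end{lemma}

\begin{proof}
Let $h\in\cP(K/H)$. By the classification of positively curved homogeneous spaces \cite{WZ}, the universal cover of $K/H$ is a compact rank one symmetric space or one of the Berger spaces $B^7$ and $B^{13}$. For every transitive group on these spaces, the normal homogeneous metrics are positively curved \cite{Be}.

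For $0\leq s<1$, the metric $((1-s)h^{-1}+sQ^{-1})^{-1}$ is a multiple of a Cheeger deformation of $h$, and so it is positively curved. This path joins $h$ to the normal metric defined by $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~A]
By Lemma~\ref{l:blocks}, $X$ has a block decomposition, and by Lemma~\ref{l:conn} it is matched. So Theorem~A applies. The excluded links have dimension at least $6$, which forces $\dim X\geq8$. Every compact group acting transitively on one of them contains a subgroup locally isomorphic to $SU(3)$ \cite{WZ}.
\end{proof}

\end{document}
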